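\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\def\AA{{\mathbb A}}
\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\CC{{\mathcal C}}
\def\EE{{\mathcal E}}
\def\FF{{\mathcal F}}
\def\LL{{\mathcal L}}
\def\TT{{\mathcal T}}
\def\II{{\mathfrak I}}
\def\JJ{{\mathfrak J}}
\def\be{{\mathbf e}}
\def\ttf{{\mathtt f}}
\def\ttg{{\mathtt g}}
\def\eps{\varepsilon}
\def\ini{\operatorname{in}}
\def\rank{\operatorname{rank}}
\def\Id{\operatorname{Id}}
\def\Poi{{\{\cdot,\cdot\}}}
\def\Poip{\Poi_{\rm p}}

\begin{document}

\title[Coherent pullbacks of generalized cluster structures]
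{Coherent pullbacks of generalized cluster structures: criteria and undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gekhtman, Shapiro and Vainshtein proved that a regular generalized cluster structure has a coherent pullback under a dominant rational map if the initial cluster stays algebraically independent on every distinguished divisor. We give a necessary and sufficient condition, and derive from it much weaker sufficient conditions on a single seed. In the presence of polynomial compatible Poisson brackets we obtain a finite criterion, and show that the lift to the ambient affine space always exists. We then prove that there is no finite criterion in general: for one fixed regular cluster structure of surface type, the existence of a coherent pullback is algorithmically undecidable.
\end{abstract}

\maketitle

\section{Introduction}

When a cluster structure is transported along a rational map, its variables usually acquire poles. In their construction of a generalized cluster structure on $GL_n$~\cite{GSVgl}, Gekhtman, Shapiro and Vainshtein remove the poles by keeping the numerators and freezing the irreducible factors of the denominators. The same recipe lifts a cluster structure from the complement of a divisor to the ambient affine space. The theory of this \emph{regular pullback\/} is developed in~\cite{GSVpull}. It rests on \emph{coherence\/}: the two sides of every exchange relation in every seed must produce the same denominator. As a rule this is an infinite list of conditions, and it may hold in one seed and fail in the next.

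The main theorem of~\cite{GSVpull}, Theorem~3.1, guarantees coherence when, for each distinguished polynomial, all the other members of the pulled back initial cluster are algebraically independent on its zero locus. Example~3.4 of that paper shows that this is not necessary. One would therefore like to have a necessary and sufficient condition, and ideally one that can be verified by a finite computation. We show that the first exists, that the second exists in the Poisson setting that motivated~\cite{GSVgl,GSVpull}, and that the second does not exist in general.

The criterion says that the initial form of no cluster variable may be a relation between the leading terms of the initial cluster along the divisor (Theorem~\ref{crit}). The hypothesis of~\cite{GSVpull} forbids all such relations. It turns out that, besides the initial exchange relations, it is enough to control $\rank B$ of the $y$-variables, where $B$ is the mutable part of the exchange matrix, or else to find one positive point on the divisor (Theorem~\ref{suff} and Corollary~\ref{rankcor}). With polynomial compatible Poisson brackets no independence on the divisors has to be checked at all (Theorem~\ref{poisthm}). On the other hand, Hilbert's tenth problem reduces to the coherence problem for a single cluster structure associated with a disk with holes (Theorem~\ref{undec}).

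Several of our tools are known. The use of monomial valuations goes back to the interpretation of tropical points of cluster varieties as valuations~\cite{FGinf,GHKK}, and Lemma~\ref{sep} is a weak form of the separation formulas of~\cite{FZ4,Nak}. A related lifting of ordinary seeds by orders of vanishing is due to Francone~\cite{Fra}. Theorem~\ref{poisthm}(ii) goes in the direction opposite to the fact, proved in~\cite{MNTY}, that non-inverted frozen variables define Poisson divisors. The undecidability proof combines Squier's unitarity of the Burau representation~\cite{Sq} with Dong's idea of encoding arithmetic by powers of $X$ modulo $(X-1)^3$~\cite{Dong}. A different undecidability statement on simple curves, which we do not use, appears in~\cite{Irmer}.

Section~\ref{prelim} fixes the setting. Section~\ref{maincond} contains the criterion and its consequences, Section~\ref{poisson} treats Poisson brackets, and Section~\ref{undecsec} is devoted to undecidability.

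\section{Statement of the problem}\label{prelim}

We work in the setting of~\cite{GSVpull}. Let $G=\{g_i\}_{i\in I}$ be distinct irreducible polynomials in $y_1,\dots,y_s$, and let $V\subset\AA^s$ be the complement of their zeros. Let $\CC$ be a regular generalized cluster structure on $V$ that has all $g_i$ among its frozen variables. Its initial cluster $f_1,\dots,f_s$ freely generates the field $\FF=\C(y_1,\dots,y_s)$, and $f_1,\dots,f_n$ are mutable.

In any seed, denote by $b_{ml}$ the number of arrows from $m$ to $l$, and put $\eps_{ml}=b_{ml}-b_{lm}$ and $B=(\eps_{ml})_{m,l=1}^n$. A mutable vertex $m$ has a multiplicity $d_m$ and a string of Laurent monomials $p_{ma}$, $a\in[0,d_m]$, in the frozen variables, with $p_{m0}=p_{md_m}=1$. The exchange relation at $m$ is
\begin{equation}\label{exch}
f_mf_m'=\sum_{a=0}^{d_m}T_{ma}=T_{m0}Z_m,\qquad T_{ma}=T_{m0}u_{ma},\qquad Z_m=\sum_{a=0}^{d_m}u_{ma},
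\end{equation}
where
\[
T_{m0}=\prod_{l\le n}f_l^{d_mb_{lm}}\prod_{l>n}f_l^{b_{lm}},\qquad
u_{ma}=p_{ma}\prod_{l\le n}f_l^{a\eps_{ml}}\prod_{l>n}f_l^{\lfloor a\eps_{ml}/d_m\rfloor}.
\]
The \emph{$y$-variable\/} $t_m=u_{md_m}$ is the ratio of the extreme terms, and
\begin{equation}\label{pstar}
u_{ma}^{d_m}=p_{ma}^*t_m^a
\end{equation}
for a Laurent monomial $p^*_{ma}$ in the frozen variables. The structure is \emph{ordinary\/} if all $d_m$ equal~1, in which case $Z_m=1+t_m$.

Mutation at $i$ reverses the arrows and the string at $i$. A path of length two through $i$ contributes $d_i$ arrows if both of its ends are mutable, and $d_m$ arrows if $m$ is its only mutable end. Substituting this rule in the definition of $u_{ma}$ gives
\begin{equation}\label{umut}
u'_{ia}=u_{i,d_i-a}/t_i,\qquad
u'_{ma}=u_{ma}\bigl(t_i^{b_{mi}}Z_i^{-\eps_{mi}}\bigr)^a\quad\text{for }m\ne i.
\end{equation}

By the Laurent phenomenon~\cite{CS,GSVdouble}, all cluster variables lie in the ring $\LL=\C[f_1^{\pm1},\dots,f_s^{\pm1}]$ of the initial seed. Let $L$ be the group of Laurent monomials generated by the initial $u_{ma}$, and let $L_0\subset L$ consist of the monomials that contain no mutable variables.

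\begin{lemma}\label{sep}
Every cluster variable $f$ is the product of a Laurent monomial in the initial cluster and an element $f^\flat\in\C[L]$.
\end{lemma}

\begin{proof}
By~\eqref{umut}, the functions $Z_m$ of all seeds lie in the fraction field $\C(L)$. By~\eqref{exch} and induction, $f$ is a Laurent monomial times some $f^\flat\in\LL\cap\C(L)$. Choose a nonzero $\psi\in\C[L]$ with $\psi f^\flat\in\C[L]$, and grade $\LL$ by the cosets of $L$. The components of $f^\flat$ in the nontrivial cosets are annihilated by $\psi$, hence vanish.
\end{proof}

Let $\Psi\colon\AA^r\dashrightarrow\AA^s$ be a dominant rational map. Let $\{h_j\}_{j\in J}$ be $r-s$ algebraically independent irreducible polynomials in the coordinates $x_1,\dots,x_r$ such that the denominators of all $\Psi^*y_l$ are monomials in the $h_j$. The case $\Psi=\Id$, $J=\varnothing$ is the problem of \emph{lifting\/} $\CC$ to $\AA^s$. Put $K=I\cup J$. For $k\in I$ let $q_k=g_k$ and $D_k=\{q_k=0\}\subset\AA^s$, and for $k\in J$ let $q_k=h_k$ and $D_k=\{q_k=0\}\subset\AA^r$. In the second case we regard elements of $\FF$ as functions on $\AA^r$ via $\Psi^*$. In both cases $\nu_k$ is the order of vanishing along $D_k$, so that $\nu_k=-\lambda_k$ in the notation of~\cite{GSVpull}. The formulas
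\[
\Psi^*g_i=\ttg_i\prod_{j\in J}h_j^{\nu_j(g_i)},\qquad
\Psi^*f=\hat\ttf\prod_{i\in I}\ttg_i^{\nu_i(f)}\prod_{j\in J}h_j^{\nu_j(f)}
\]
define polynomials $\ttg_i$, and polynomials $\hat\ttf$ for all cluster variables $f\notin G$. The \emph{pulled back cluster\/} of a seed consists of its polynomials $\hat\ttf$ and of all $\ttg_i$ and $h_j$.

We say that $\CC$ is \emph{coherent along $D_k$\/} if
\begin{equation}\label{coh}
\nu_k(f_m)+\nu_k(f_m')=\min_a\nu_k(T_{ma}),\quad\text{or equivalently,}\quad \nu_k(Z_m)=\min_a\nu_k(u_{ma}),
\end{equation}
for every mutable vertex of every seed. Taken for all $k\in K$, this is the condition $M=1$ of~\cite[Section~2]{GSVpull}. A \emph{coherent pullback\/} exists if this condition holds and every pulled back cluster is algebraically independent. Each pulled back cluster has $r$ members and generates the same field as the functions $\Psi^*y_l$ and $h_j$. So the second requirement means that the Jacobian of these $r$ functions is not identically zero, in which case we call $\Psi$ \emph{nondegenerate}. The problem is thus to understand~\eqref{coh}.

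The following cluster structures will serve us twice.

\begin{example}\label{model}
Let $Q$ be a quiver on $[1,n]$ without loops and 2-cycles. For each $m$ add frozen vertices $m^\pm$ and arrows $m^-\to m\to m^+$. On $\AA^{3n}$ with coordinates $y_m,y_m^+,y_m^-$ put $f_m=y_m$ and $f_{m^\pm}=y_my_m^\pm$. This defines an ordinary cluster structure $\CC(Q)$ with $G=\varnothing$. With $M_m^+=\prod_{l\le n}y_l^{b_{ml}}$ and $M_m^-=\prod_{l\le n}y_l^{b_{lm}}$ we have
\[
f_m'=y_m^+M_m^++y_m^-M_m^-,\qquad t_m=\frac{y_m^+M_m^+}{y_m^-M_m^-}.
\]
The structure $\CC(Q)$ is regular. Indeed, a cluster variable is a Laurent polynomial in the mutable variables of any seed, with coefficients polynomial in the frozen ones~\cite[Section~3.3]{FWZ}. The initial seed shows that its denominator is a monomial in $y_1,\dots,y_n$. The seed adjacent in direction $m$ shows that $y_m$ does not occur in the denominator, since $y_m$ does not divide $f_m'$.
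\end{example}

\section{Criterion for the existence of a coherent pullback}\label{maincond}

Fix $k\in K$. The \emph{leading coefficient\/} of a nonzero $\varphi\in\FF$ is the restriction of $\varphi/q_k^{\nu_k(\varphi)}$ to $D_k$. The \emph{leading term\/} $[\varphi]_k\in\C(D_k)[z^{\pm1}]$ is the leading coefficient multiplied by $z^{\nu_k(\varphi)}$, where $z$ is a new indeterminate. Let $\II_k\subset\LL$ be the ideal of relations between the leading terms of the initial cluster, that is, the kernel of the homomorphism $f_l\mapsto[f_l]_k$. Put $\JJ_k=\II_k\cap\C[L]$.

Give each initial variable $f_l$ the weight $\nu_k(f_l)$; both ideals are homogeneous for this weight. For a nonzero $\varphi\in\LL$, let $\nu_k^\circ(\varphi)$ be the least weight of its terms and $\ini_k\varphi$ be the sum of the terms of that weight. Clearly, $\nu_k^\circ$ extends to a valuation of $\FF$. Restricting $\varphi/q_k^{\nu_k^\circ(\varphi)}$ to $D_k$ we see that
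\begin{equation}\label{ineq}
\nu_k(\varphi)\ge\nu_k^\circ(\varphi),\quad\text{with equality if and only if }\ini_k\varphi\notin\II_k.
\end{equation}

\begin{theorem}\label{crit}
The structure $\CC$ is coherent along $D_k$ if and only if $\ini_kf^\flat\notin\JJ_k$ for every cluster variable $f$. A coherent pullback exists if and only if this holds for all $k\in K$ and $\Psi$ is nondegenerate.
\end{theorem}

\begin{proof}
We first check that $\nu_k^\circ$ is a monomial valuation in every seed.

\begin{lemma}\label{monom}
The value of $\nu_k^\circ$ on a Laurent polynomial in the variables of an arbitrary seed is the minimum of its values on the terms.
\end{lemma}

\begin{proof}
Assume the claim for some seed, and mutate it at $m$, so that $f_mf_m'=P$. After multiplication by a power of $f_m'$, a Laurent polynomial in the new seed has the form $\varphi=\sum_{j\ge0}c_j(f_m')^j=\sum_{j\ge0}c_jP^jf_m^{-j}$, where $c_j$ and $P$ involve only the variables common to the two seeds. The summands in the last expression contain different powers of $f_m$. Hence $\nu_k^\circ(\varphi)=\min_j\bigl(\nu_k^\circ(c_j)+j\nu_k^\circ(f_m')\bigr)$, and it remains to apply the assumption to each $c_j$.
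\end{proof}

By the lemma, $\nu_k^\circ(f_m)+\nu_k^\circ(f_m')=\min_a\nu_k^\circ(T_{ma})$ in every seed. This recursion determines the values on all cluster variables from the values on the initial cluster, where $\nu_k^\circ$ and $\nu_k$ agree. Therefore $\nu_k$ satisfies~\eqref{coh} in all seeds if and only if $\nu_k(f)=\nu_k^\circ(f)$ for every cluster variable $f$. By~\eqref{ineq} this means that $\ini_kf\notin\II_k$, which is the same as $\ini_kf^\flat\notin\JJ_k$.
\end{proof}

Theorem~\ref{crit} yields conditions that involve the initial seed only.

\begin{theorem}\label{suff}
Each of the following conditions implies that $\CC$ is coherent along $D_k$.

{\rm (i)} Relations~\eqref{coh} hold in the initial seed, and there exist nonzero complex values of the frozen variables whose substitution annihilates $\JJ_k$.

{\rm (ii)} At some point of $D_k$ the leading coefficients of all initial $u_{ma}$ are regular and take positive real values.

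Thus, a coherent pullback exists if $\Psi$ is nondegenerate and every $k\in K$ satisfies either~{\rm(i)} or~{\rm(ii)}.
\end{theorem}

\begin{proof}
(i) Call a mutable vertex \emph{solitary\/} if it has no mutable neighbors; this property does not depend on the seed. The exchange relation at a solitary vertex $m$ never changes, so the only cluster variables at $m$ are $f_m$ and $f_m'$. Both satisfy $\nu_k=\nu_k^\circ$, since~\eqref{coh} holds in the initial seed.

For a nonzero $\varphi\in\LL$, let $\tilde\varphi\in\C[f_1^{\pm1},\dots,f_n^{\pm1}]$ be the result of the given substitution in $\ini_k\varphi$. The map $\varphi\mapsto\tilde\varphi$ is multiplicative, and $\ini_kf^\flat\in\JJ_k$ implies $\tilde f=0$. By Theorem~\ref{crit}, it suffices to prove that in every seed the elements $\tilde f_l$ at the non-solitary mutable vertices are algebraically independent.

This is clear in the initial seed. Assume it in some seed, and mutate at a non-solitary vertex $m$. By Lemma~\ref{monom}, $\tilde f_m\tilde f_m'=\sum\tilde T_{ma}$, where the sum is over those $a$ that minimize $\nu_k^\circ(T_{ma})$. Since $m$ has a mutable neighbor, the summands are nonzero multiples of distinct monomials in the independent elements $\tilde f_l$, $l\ne m$. So the sum is nonzero, and replacing $\tilde f_m$ by $\tilde f_m'$ does not change the field generated by the family. The new family is therefore independent.

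(ii) Consider the functions whose leading coefficient is regular and positive at the given point. They are closed under multiplication, division and addition, and any two of them satisfy $\nu_k(\varphi+\psi)=\min\{\nu_k(\varphi),\nu_k(\psi)\}$. By~\eqref{umut} they include the functions $u_{ma}$ of all seeds, and~\eqref{coh} follows.
\end{proof}

The substitution required in~(i) exists whenever
\begin{equation}\label{gen}
\JJ_k\text{ is generated by }\JJ_k\cap\C[L_0].
\end{equation}
Indeed, the generators then lie in the proper ideal $\II_k\cap\C[f_{n+1}^{\pm1},\dots,f_s^{\pm1}]$, which has a zero by the Nullstellensatz.

\begin{corollary}\label{rankcor}
Let~\eqref{coh} hold in the initial seed. Assume that the leading terms of some $\rank B$ of the initial $y$-variables are algebraically independent over the field generated by $[L_0]_k$. Then $\CC$ is coherent along $D_k$. The assumption holds, in particular, if the leading terms of the initial mutable variables are algebraically independent over the field generated by those of the frozen variables.
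\end{corollary}

\begin{proof}
The exponents of the mutable variables identify $L/L_0$ with the row lattice of $B$. So $L=L_0\times L_1$ with $L_1$ free of rank $\rank B$. Comparing transcendence degrees, we find that the leading terms of a basis of $L_1$ are independent over the field generated by $[L_0]_k$, which gives~\eqref{gen}. For the last claim, take the $y$-variables that correspond to a maximal linearly independent set of rows of $B$.
\end{proof}

\begin{remark}
Corollary~\ref{rankcor} contains~\cite[Theorem~3.1]{GSVpull}. The hypothesis of that theorem implies nondegeneracy, as shown at the end of its proof. It also implies that $\II_k=0$ for all $k$, so that both assumptions of the corollary hold.

Indeed, for $k\in J$ the leading terms $[f_l]_k$ are multiplicatively independent monomials in $z$ and in the restrictions to $D_k$ that are assumed to be algebraically independent. For $k\in I$, choose an irreducible component of $\{\ttg_k=0\}$ on which the independence holds. No $h_j$ vanishes identically on it, so $\Psi$ maps its generic point into $D_k$. On this component, the pullbacks of the leading coefficients of the $f_l\ne g_k$ are multiplicatively independent monomials in the independent restrictions. Hence these leading coefficients are algebraically independent on $D_k$, while $[g_k]_k=z$.
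\end{remark}

Example~3.4 of~\cite{GSVpull}, which has rank one, is covered by Theorem~\ref{suff}(ii). Here is an example with infinitely many seeds.

\begin{example}
Let $Q$ be the Markov quiver $1\rightrightarrows2\rightrightarrows3\rightrightarrows1$ and $\CC=\CC(Q)$. On $\AA^{10}$ with coordinates $x_m$, $x_m^\pm$, $h$ put $\Psi^*y_m=x_m$ and $\Psi^*y_m^\pm=\pm1+hx_m^\pm$, and let $h$ be the only distinguished polynomial. The nine initial variables generate a field of transcendence degree only three on $\{h=0\}$. The leading terms of the $y$-variables are $-x_2^2/x_3^2$, $-x_3^2/x_1^2$, $-x_1^2/x_2^2$. Their product is $-1$, so they are neither independent nor simultaneously positive. However, none of them equals $-1$, the first two are independent, $\rank B=2$, and $L_0$ is generated by $t_1t_2t_3$. Since $\Psi$ is nondegenerate, the coherent pullback exists by Corollary~\ref{rankcor}.
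\end{example}

\section{Coherence in the presence of a compatible Poisson bracket}\label{poisson}

As in~\cite[Section~5]{GSVpull}, let $\Poi$ be a Poisson bracket on $\AA^s$ for which every cluster of $\CC$ is log-canonical, all $p^*_{ma}$ are Casimirs, and in the initial seed
\begin{equation}\label{compat}
\{f_l,t_m\}=\delta_{lm}\omega_mf_lt_m,\qquad \omega_m\in\C^*,\quad l\in[1,s],\ m\in[1,n].
\end{equation}
Let $\Poip$ be a bracket on $\AA^r$ for which $\Psi$ is a Poisson map. A coherent pullback is \emph{compatible\/} with $\Poip$ if all pulled back clusters are log-canonical.

\begin{theorem}\label{poisthm}
Assume that both brackets are polynomial. Then

{\rm (i)} $\CC$ is coherent along $D_k$ for every $k\in I$; in particular, a coherent lift of $\CC$ to $\AA^s$ always exists;

{\rm (ii)} $\CC$ is coherent along $D_k$, $k\in J$, whenever $D_k$ is a Poisson subvariety;

{\rm (iii)} a coherent pullback compatible with $\Poip$ exists if and only if $\Psi$ is nondegenerate, the pulled back initial cluster is log-canonical, and $\{h_j,\Psi^*u_{ma}\}_{\rm p}=0$ for all $j\in J$ and all initial $u_{ma}$.
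\end{theorem}

\begin{proof}
Throughout the proof $f_m$ and $u_{ma}$ refer to the initial seed. Consider the derivations $\partial_m=d_m(\omega_mf_m)^{-1}\{f_m,\cdot\}$, $m\in[1,n]$. By~\eqref{pstar} and~\eqref{compat}, $\partial_mu_{la}=\delta_{lm}au_{la}$. Their joint eigenvalues thus define a $\Z^n$-grading of $\C[L]$, in which $u_{m0},\dots,u_{md_m}$ have distinct degrees.

\begin{lemma}\label{deriv}
If $\nu_k(\partial_m\varphi)\ge\nu_k(\varphi)$ for all $m\in[1,n]$ and $\varphi\in\C[L]$, then $\CC$ is coherent along $D_k$.
\end{lemma}

\begin{proof}
By~\eqref{ineq}, an element $\varphi\in\C[L]$ all of whose terms have weight $c$ lies in $\JJ_k$ if and only if $\nu_k(\varphi)>c$. Since $\partial_m$ only rescales the terms, the assumption shows that $\JJ_k$ is stable under all $\partial_m$, and hence is $\Z^n$-graded. A monomial in $L$ of degree $(a_1,\dots,a_n)$ contains a mutable variable $f_l$ with the exponent $\sum_ma_m\eps_{ml}$. So monomials of degree zero lie in $L_0$, and~\eqref{gen} follows. Further, $\ini_kZ_m$ is a sum of monomials of distinct degrees, and the graded ideal $\JJ_k$ contains no monomials. Thus $\ini_kZ_m\notin\JJ_k$, which is~\eqref{coh} in the initial seed. Now apply Theorem~\ref{suff}(i).
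\end{proof}

Put $\Omega(\varphi,\psi)=\{\varphi,\psi\}/(\varphi\psi)$, using the bracket on the space that contains $D_k$. The assumption of the lemma says that $\Omega(f_m,\varphi)$ has no pole along $D_k$ for nonzero $\varphi\in\C[L]$. Write $f_m=q_k^a\psi_1$ and $\varphi=q_k^b\psi_2$ with $\nu_k(\psi_1)=\nu_k(\psi_2)=0$. By the Leibniz rule,
\begin{equation}\label{leib}
\Omega(f_m,\varphi)=\Omega(\psi_1,\psi_2)+a\,\Omega(q_k,\varphi)+b\,\Omega(f_m,q_k).
\end{equation}
The first summand has no pole along $D_k$, because the bracket is polynomial. If $D_k$ is a Poisson subvariety, then neither do $\Omega(q_k,\varphi)=\Omega(q_k,\psi_2)$ and $\Omega(f_m,q_k)=\Omega(\psi_1,q_k)$, which proves~(ii). If $k\in I$, then $q_k$ is a frozen variable. It commutes with $\C[L]$ by~\eqref{pstar} and~\eqref{compat}, so the second summand in~\eqref{leib} vanishes, and the third is a constant. This proves~(i).

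Under the conditions in~(iii) the last argument applies to $k\in J$ as well, so a coherent pullback exists. By Lemma~\ref{sep}, $\Omega(h_j,\Psi^*f)$ is a constant for every cluster variable $f$. Hence the images under $\Psi^*$ of the variables of any seed, together with the $h_j$, form a log-canonical family. The pulled back cluster consists of Laurent monomials in this family, so it is log-canonical too.

Conversely, let a compatible coherent pullback exist. The first two conditions in~(iii) hold by definition. Moreover, $\Omega(h_j,\cdot)$ takes constant values on all cluster variables. By~\eqref{exch} it takes a constant value $c$ on $Z_m$ and constant values $c_a$ on $u_{ma}$. Thus $\sum_ac_au_{ma}=c\sum_au_{ma}$. The monomials $u_{ma}$ are distinct and $u_{m0}=1$, so $c_a=c=c_0=0$.
\end{proof}

\begin{example}
R-matrix brackets on $GL_N$ are quadratic in the matrix entries. So every regular generalized cluster structure on $GL_N$ that has $\det X$ as a frozen variable, and is compatible with such a bracket in the above sense, lifts coherently to the space of all matrices. For ordinary structures and polynomial brackets, part~(iii) also shows that the coherence assumption in~\cite[Theorem~5.2]{GSVpull} can be replaced by the nondegeneracy of~$\Psi$.
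\end{example}

\section{Undecidability of coherence}\label{undecsec}

In general the criterion of Theorem~\ref{crit} involves infinitely many cluster variables. We now show that it cannot be replaced by a finite computation.

\begin{theorem}\label{undec}
There exists a regular ordinary cluster structure $\CC$ on an affine space $\AA^s$, whose mutable quiver is that of a triangulated surface of genus zero, for which the following problem is algorithmically undecidable. Given a dominant polynomial map $\Psi\colon\AA^{s+1}\to\AA^s$ with integer coefficients, with the last coordinate $h$ as the only distinguished polynomial, determine whether $\CC$ has a coherent pullback.

It is also undecidable whether a given regular cluster structure on the complement of a hyperplane in $\AA^{s+1}$ has a coherent lift to $\AA^{s+1}$.
\end{theorem}

\subsection{Pullbacks with prescribed $y$-variables}
Let $\CC=\CC(Q)$ be as in Example~\ref{model}. Let $X_m=U_m^+/U_m^-$, $m\in[1,n]$, where $U_m^\pm\in\Z[x_1,\dots,x_n]$ are nonzero. On $\AA^{3n+1}$ with coordinates $x_m$, $x_m^\pm$, $h$ define $\Psi$ by
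\begin{equation}\label{psi}
\Psi^*y_m=x_m,\qquad \Psi^*y_m^\pm=U_m^\pm M_m^\mp(x_1,\dots,x_n)+hx_m^\pm.
\end{equation}
Then $(\Psi,h)$ maps $\{h\ne0\}$ isomorphically onto $\AA^{3n}\times\C^*$, so $\Psi$ is dominant and nondegenerate. We mutate the tuple $(X_m)$ together with $Q$ by the rule
\begin{equation}\label{xmut}
X_i'=X_i^{-1},\qquad X_m'=X_mX_i^{b_{mi}}(1+X_i)^{-\eps_{mi}}\quad\text{for }m\ne i,
\end{equation}
which preserves tuples of nonzero functions as long as $X_i\ne-1$.

\begin{lemma}\label{minusone}
The structure $\CC(Q)$ has a coherent pullback under~\eqref{psi} if and only if no tuple obtained from $(X_m)$ by a (possibly empty) sequence of mutations has an entry identically equal to $-1$.
\end{lemma}

\begin{proof}
The initial $y$-variables have order zero along $\{h=0\}$ and restrict to $X_m$. In a seed whose $y$-variables have order zero, relation~\eqref{coh} at $i$ says that $t_i$ does not restrict to $-1$. If so, then by~\eqref{umut} the $y$-variables of the adjacent seed have order zero, and their restrictions are given by~\eqref{xmut}.
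\end{proof}

\subsection{Diophantine equations}
By the Davis--Putnam--Robinson--Matiyasevich theorem~\cite{Mat}, there is a polynomial equation with integer coefficients and a parameter $c\in\Z_{\ge0}$ such that the set $\EE$ of those $c$ for which it has an integer solution is undecidable. Introduce new unknowns for the constants and for the intermediate results in the evaluation of the polynomial. The equation becomes a system in integer unknowns $\kappa_1,\dots,\kappa_\ell$ that consists of the condition $\kappa_1=0$ and of $d$ constraints, each of one of the two forms
\[
\kappa_i=b,\qquad\qquad (\kappa_{i_3},\kappa_{i_4})=(\kappa_{i_1}+\kappa_{i_2},\ \kappa_{i_1}\kappa_{i_2}).
\]
Here $b\in\Z$, one of the constants $b$ equals $c$, and nothing else depends on $c$.

Let $R=\Z[\tau^{\pm1}]$ and $\theta=-\tau$. Adapting~\cite[Section~3]{Dong}, we assign to the constraints $R$-linear forms $\Lambda_1,\dots,\Lambda_d$ in variables $\gamma_1,\dots,\gamma_\ell$. For the two kinds of constraints they are, respectively,
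\[
\gamma_i-\theta^b\gamma_1,\qquad\qquad
\gamma_{i_3}-\gamma_{i_1}-\gamma_{i_2}+\gamma_1-(\theta-1)(\gamma_{i_4}-\gamma_1).
\]
For all integers $\kappa,\kappa'$ we have $\theta^\kappa\equiv1+\kappa(\theta-1)+\binom\kappa2(\theta-1)^2$ modulo $(\theta-1)^3$ and $\binom{\kappa+\kappa'}2-\binom\kappa2-\binom{\kappa'}2=\kappa\kappa'$. Hence, if $\kappa_1=0$, then
\begin{equation}\label{divis}
\text{the $i$th constraint holds}\iff (\tau+1)^3\text{ divides }\Lambda_i(\theta^{\kappa_1},\dots,\theta^{\kappa_\ell})\text{ in }R.
\end{equation}

\subsection{Simple loops}
Let $S$ be a closed disk with $N=2\ell+d$ holes, and let $o_0$ be a point on its outer boundary. The group $\pi=\pi_1(S,o_0)$ is freely generated by the standard loops $\eta_1,\dots,\eta_N$ around the holes, and $\eta_1\cdots\eta_N$ is the outer boundary. A \emph{geometric basis\/} is a tuple $(w_1,\dots,w_N)$ obtained from $(\eta_1,\dots,\eta_N)$ by the \emph{moves\/}
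\[
(v,v')\mapsto(vv'v^{-1},v)
\]
of adjacent entries and by their inverses $(v,v')\mapsto(v',v'^{-1}vv')$. We call a product $w_1\cdots w_m$, $m\in[1,N]$, of initial entries of a geometric basis a \emph{simple element}. By Artin's description of the braid group action on $\pi$, geometric bases are the images of the standard basis under homeomorphisms of $S$ that fix the outer boundary~\cite[Chapter~1]{Bir}. Together with the classification of surfaces, this gives two standard facts. Simple elements and their inverses are exactly the classes of noncontractible simple loops at $o_0$, and every noncontractible simple closed curve is freely homotopic to such a loop.

Call the conjugates of $\eta_1,\dots,\eta_{2\ell}$ \emph{main}, and the conjugates of the remaining generators \emph{auxiliary}. Let $\chi\colon\pi\to R^*$ be the character equal to $\tau$ on main elements and to $1$ on auxiliary ones. Let $\be_1,\dots,\be_N$ be the standard basis of $R^N$, and define $\delta\colon\pi\to R^N$ by
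\[
\delta(\eta_i)=\be_i,\qquad \delta(vw)=\delta(v)+\chi(v)\delta(w).
\]
Then
\begin{equation}\label{conj}
\delta(vwv^{-1})=(1-\chi(w))\delta(v)+\chi(v)\delta(w).
\end{equation}
In particular, $\delta$ takes a value of the form $\tau^b\be_i$ on a conjugate of an auxiliary generator $\eta_i$. A move of two main entries acts on their $\delta$-values by the Burau transformation
\begin{equation}\label{burau}
(a,a')\mapsto((1-\tau)a+\tau a',\ a).
\end{equation}

Write elements of $R^N$ as pairs $(A,C)\in R^{2\ell}\oplus R^d$, and put
\[
\alpha_j=\tau^{1-j}A_{2j-1},\qquad \beta_j=\tau^{1-j}A_{2j},\qquad \gamma_j=\alpha_j-\tau^{-1}\beta_j,\qquad j\in[1,\ell].
\]
Consider the following system of $\ell+d$ homogeneous linear equations on $(A,C)$:
\begin{equation}\label{system}
\begin{gathered}
\beta_1=0,\qquad \alpha_j+\beta_j=\alpha_1,\quad j\in[2,\ell],\\
(\tau-1)\Lambda_i(\gamma_1,\dots,\gamma_\ell)=(\tau+1)^3C_i,\quad i\in[1,d].
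\end{gathered}
\end{equation}

\begin{proposition}\label{loops}
{\rm (i)} If $w$ is conjugate to a simple element and $\chi(w)=1$, then $\delta(w)$ does not satisfy~\eqref{system}. Neither does $\delta(\eta_1\cdots\eta_N)$.

{\rm (ii)} A simple element $w$ such that $\delta(w)$ satisfies~\eqref{system} exists if and only if $c\in\EE$.
\end{proposition}

\begin{proof}
(i) In the first case $w$ is a nonempty product of conjugates of distinct auxiliary generators. So $A=0$ and $C\ne0$, which violates the second line of~\eqref{system}. In the second case $\beta_1=\tau$.

(ii) Let the bar denote the involution $\tau\mapsto\tau^{-1}$ of $R$, and define on $R^{2\ell}$ the sesquilinear form
\[
\langle A,A'\rangle=\tau\sum_{i<j}A_i\overline{A'_j}+\sum_{i>j}A_i\overline{A'_j}.
\]
We need the following version of Squier's theorem~\cite{Sq}.

\begin{lemma}\label{gram}
Let $a_1,\dots,a_{2\ell}\in R^{2\ell}$ be the $A$-components of the $\delta$-values of the main entries of a geometric basis, taken in their order. Then the coordinates of each $a_i$ add up to $1$, and $\langle a_i,a_j\rangle$ equals $\tau$, $0$, $1$ for $i<j$, $i=j$, $i>j$, respectively.
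\end{lemma}

\begin{proof}
This holds for the standard basis. By~\eqref{conj}, a move that involves an auxiliary entry does not change the sequence $(a_i)$. Any other move applies~\eqref{burau} to two consecutive members $a,a'$. Since $(1-\tau)+\tau=1$, it preserves the sums of coordinates and the pairings with all other members. For $a''=(1-\tau)a+\tau a'$ we have
\[
\langle a'',a\rangle=\tau,\qquad \langle a,a''\rangle=\tau^{-1}\tau=1,\qquad
\langle a'',a''\rangle=(1-\tau)+\tau(1-\tau^{-1})=0.
\]
So the invertible matrix of~\eqref{burau} preserves the Gram matrix and the vector of coordinate sums, and hence so does its inverse.
\end{proof}

Suppose that $w=w_1\cdots w_m$ is simple and that $\delta(w)=(A,C)$ satisfies~\eqref{system}. Let $\mu$ be the number of main entries among $w_1,\dots,w_m$. Then
\begin{equation}\label{twoways}
A=\sum_{i=1}^\mu\tau^{i-1}a_i=\sum_{j=1}^\ell\tau^{j-1}v_j,\qquad\text{where } v_j=\alpha_j\be_{2j-1}+\beta_j\be_{2j}.
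\end{equation}
By~(i), $\mu>0$. At $\tau=1$ the vectors $a_i$ form a permutation of $\be_1,\dots,\be_{2\ell}$, so $\beta_1=0$ implies $\mu<2\ell$. Adding up the coordinates in~\eqref{twoways} gives
\[
1+\tau+\dots+\tau^{\mu-1}=\alpha_1(1+\tau+\dots+\tau^{\ell-1}).
\]
At $\tau=1$ this shows that $\ell$ divides $\mu$. Thus $\mu=\ell$, $\alpha_1=1$, and $\alpha_j+\beta_j=1$ for all $j$.

It follows that $\langle v_i,v_j\rangle=\langle a_i,a_j\rangle$ for $i\ne j$. Computing $\langle A,A\rangle$ from the two expressions in~\eqref{twoways}, we get $\sum_j\langle v_j,v_j\rangle=0$. On the other hand,
\[
(1+\tau^{-1})\langle v_j,v_j\rangle=(1+\tau)\alpha_j\bar\beta_j+(1+\tau^{-1})\beta_j\bar\alpha_j
=(\alpha_j+\beta_j)(\bar\alpha_j+\bar\beta_j)-\gamma_j\bar\gamma_j.
\]
Consequently, $\sum_{j=1}^\ell\gamma_j\bar\gamma_j=\ell$. The constant term of $\gamma_j\bar\gamma_j$ is the sum of the squares of the integer coefficients of $\gamma_j$. It is positive, since $\gamma_j$ takes the value $1$ at $\tau=-1$. So it equals $1$, and $\gamma_j=\pm\tau^{\kappa_j}$ for some $\kappa_j\in\Z$. The value at $\tau=-1$ fixes the sign: $\gamma_j=\theta^{\kappa_j}$. Moreover, $\gamma_1=1$, so $\kappa_1=0$. The prime $\tau+1$ of $R$ does not divide $\tau-1$, so~\eqref{system} and~\eqref{divis} show that the $\kappa_j$ satisfy all the constraints. Hence $c\in\EE$.

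Conversely, let $\kappa_1=0,\kappa_2,\dots,\kappa_\ell$ satisfy the constraints. For each $j\in[1,\ell]$ apply the $\kappa_j$th power of the move to the pair $(\eta_{2j-1},\eta_{2j})$. The $\delta$-values of this pair keep the form $\alpha\be_{2j-1}+\beta\be_{2j}$ with $\alpha+\beta=1$. The functional $\alpha-\tau^{-1}\beta$ initially takes the values $(1,-\tau^{-1})$ on the pair, and~\eqref{burau} multiplies this pair of values by $\theta$. Next, use inverse moves to bring the first entries of the $\ell$ pairs, unchanged and in the same order, to the positions $1,\dots,\ell$. For $w=w_1\cdots w_\ell$, the vector $\delta(w)$ satisfies the first line of~\eqref{system} and has $\gamma_j=\theta^{\kappa_j}$ and $C=0$. By~\eqref{divis}, it remains to show that further moves can add an arbitrary element of $(\tau-1)R$ to any one coordinate $C_i$, without changing the other coordinates of $\delta(w)$ and with $w_1,\dots,w_\ell$ staying main.

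Put $\be=\be_{2\ell+i}$. Moves at positions greater than $\ell$ do not affect $w$. Use them to make $w_{\ell+1}$ conjugate to $\eta_{2\ell+i}$ and $w_{\ell+2}$ main, and write $\delta(w_{\ell+1})=\tau^b\be$. The square of the move conjugates both entries $v,v'$ by $vv'$. So this square, applied either to $(w_\ell,w_{\ell+1})$ or to $(w_{\ell+1},w_{\ell+2})$, increases $b$ by one, and its inverse decreases $b$ by one. In the second position $w$ does not change, so we can give $b$ any value. In the first position $ww_{\ell+1}$ does not change, and therefore neither does $\delta(w)+\tau^{\ell+b}\be$. Hence $\delta(w)$ increases by $\tau^{\ell+b}(1-\tau^{\pm1})\be$. Every element of $(\tau-1)R\,\be$ is a sum of such vectors.
\end{proof}

\subsection{Proof of Theorem~\ref{undec}}
Mark $o_0$ and one point $o_i$ on the boundary of the $i$th hole, $i\in[1,N]$. We use the following facts about this unpunctured marked surface~\cite{FST}. Every arc belongs to a triangulation, and every triangulation has $n=4N-2$ arcs. Each of them can be flipped, a flip induces the mutation of the quiver of the triangulation, and any two triangulations are connected by flips. Fix a triangulation $\TT_0$ with quiver $Q$, and let $\CC=\CC(Q)$, $s=3n$. These data do not depend on $c$.

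Write the system~\eqref{system} as $\Phi_1=\dots=\Phi_{\ell+d}=0$, and put $\Phi=\sum_i\zeta^i\Phi_i\colon R^N\to R[\zeta]$, where $\zeta$ is a new indeterminate. The group $\pi$ acts on the field $\Q(\tau,\zeta)$ by the affine maps
\[
w\cdot\xi=\chi(w)\xi+\Phi(\delta(w)).
\]
It also acts freely on the lifts of the marked points to the universal cover of $S$. Choose lifts $\tilde o_i$, with $\tilde o_0$ the base point. Label the lifted marked points equivariantly by elements of $\Q(\tau,\zeta)$, so that $\tilde o_0$ has the label $0$ and $\tilde o_i$ has the label $\zeta^{\ell+d+i}$ for $i\ge1$. Call an arc or a boundary segment \emph{degenerate\/} if the two ends of its lift have equal labels.

\begin{lemma}\label{degen}
No boundary segment is degenerate. A degenerate arc exists if and only if $c\in\EE$.
\end{lemma}

\begin{proof}
Let the lift join $\tilde o_i$ to $w\tilde o_j$. The degree of $\Phi(\delta(w))$ in $\zeta$ is at most $\ell+d$, so for $i\ne j$ the labels are different. Let $i=j$. After reversing the orientation if necessary, $w$ is conjugate to a simple element, and is itself simple if $i=0$. For $i\ge1$, equality of the labels means that $\chi(w)=1$ and $\Phi(\delta(w))=0$, which is excluded by Proposition~\ref{loops}(i). For $i=0$ it means that $\delta(w)$ satisfies~\eqref{system}. This fails for the outer boundary by Proposition~\ref{loops}(i), and every other simple element is represented by an arc. It remains to apply Proposition~\ref{loops}(ii).
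\end{proof}

Let $m$ be an arc of a triangulation without degenerate arcs. Lift the quadrilateral with the diagonal $m$, and let $\xi_1,\dots,\xi_4$ be the labels of its vertices in counterclockwise order, with $m$ joining the first vertex to the third. The cross-ratio
\begin{equation}\label{cross}
X_m=\frac{(\xi_1-\xi_2)(\xi_3-\xi_4)}{(\xi_2-\xi_3)(\xi_1-\xi_4)}\qquad\text{satisfies}\qquad
1+X_m=\frac{(\xi_1-\xi_3)(\xi_2-\xi_4)}{(\xi_2-\xi_3)(\xi_1-\xi_4)}.
\end{equation}
It is finite and nonzero, and does not depend on the choices made. By~\eqref{cross}, $X_m=-1$ exactly when the flip of $m$ produces a degenerate arc. Otherwise, the flip inverts $X_m$, each of the sides $12$ and $34$ contributes the factor $1+X_m$ to the cross-ratio of its arc, and each of the sides $23$ and $14$ contributes the factor $X_m/(1+X_m)$. These standard formulas~\cite{FGdual} follow directly from~\eqref{cross}. They coincide with~\eqref{xmut} if the arrows are directed from $m$ to the sides $12$ and $34$, which is the convention we adopt for $Q$.

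Given $c$, we now define a map $\Psi_c$. Compute the labels of the ends of the arcs of $\TT_0$. If one of these arcs is degenerate, put $X_m=-1$ for all $m$; otherwise let $X_m$ be the cross-ratios of $\TT_0$. Substitute $\tau=x_1$, $\zeta=x_2$, and define $\Psi_c$ by~\eqref{psi}. Only finitely many fixed elements of $\pi$ are involved, so $\Psi_c$ is computable from $c$.

If $c\notin\EE$, then there are no degenerate arcs, and no sequence of mutations produces the entry $-1$. If $c\in\EE$, then either $\TT_0$ contains a degenerate arc, or some sequence of flips starting at $\TT_0$ creates one. In the latter case, the first flip that does so is performed at an arc with $X_m=-1$. By Lemma~\ref{minusone},
\[
\CC\text{ has a coherent pullback under }\Psi_c\iff c\notin\EE,
\]
which proves the first claim of the theorem.

For the second claim, use the isomorphism $(\Psi_c,h)$ to transport $\CC$ to $V=\{h\ne0\}$, with $h$ as an additional frozen variable without arrows. We get a regular cluster structure on $V$ with $G=\{h\}$. Conditions~\eqref{coh} for its lift to $\AA^{s+1}$ are the same as those for the pullback of $\CC$ under $\Psi_c$. \qed

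\begin{remark}
For $c\in\EE$, the distance from the initial seed to the nearest violation of~\eqref{coh} is not bounded by any computable function of $c$. Otherwise a finite search would decide membership in $\EE$.
\end{remark}

\begin{remark}
The polynomiality of $\Poip$ in Theorem~\ref{poisthm} cannot be dropped. The extended exchange matrix of $\CC(Q)$ has full rank, so by~\cite{GSV1} there is a compatible bracket satisfying~\eqref{compat}. It is log-canonical in the coordinates of $\AA^s$, hence polynomial. Declare $h$ to be a Casimir and transport this bracket by $(\Psi_c,h)$. The result is a bracket on $\AA^{s+1}$, regular off $\{h=0\}$, that satisfies all three conditions in Theorem~\ref{poisthm}(iii) for every $c$. Thus, once poles along a single hyperplane are allowed, the problem becomes undecidable.
\end{remark}

\end{document}
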